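% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=\magstep1
\NoRunningHeads
\TagsOnRight

\def\X{\frak X}
\def\PX{\Cal P_1(\X)}
\def\P{\Cal P}
\def\e{\varepsilon}
\def\dm{\,d\mu}

\topmatter
\title
Exact Rates of Nondifferentiability of the Pettis Integral
\endtitle
\abstract
Let $\X$ be an infinite-dimensional Banach space and let $q$ be the infimum of its cotypes. For each increasing concave function $\psi(s)=o(s^{1/q})$ we construct a strongly measurable Pettis integrable function whose integral over every interval $I$ has norm comparable to $\psi(\mu(I))$, with absolute constants. The lower estimate needs no concavity and extends to every totally bounded family of sets. Since $q\geqslant2$, this answers a question of Dilworth and Girardi. We identify the spaces in which the condition $o(s^{1/q})$ is also necessary; they include all spaces of cotype $q$. We also determine, in every Banach space, which upper estimates hold almost everywhere.
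\endabstract
\endtopmatter

\document

Let $\X$ be a real Banach space and let $\mu$ be Lebesgue measure on $[0,1]$. If $f\:[0,1]\to\X$ is Bochner integrable, then its averages over $[t,t+h]$ converge in norm to $f(t)$ for almost every $t$ [DU, Theorem~II.2.9].

The situation is different in the larger space $\PX$ of strongly measurable Pettis integrable functions. A strongly measurable $f$ belongs to $\PX$ if $x^*f$ is integrable for all $x^*\in\X^*$ and each measurable set $E$ determines a vector $\int_Ef\dm$ in $\X$ with
$$
x^*\Big(\int_Ef\dm\Big)=\int_Ex^*f\dm\qquad(x^*\in\X^*).
$$
Pettis [Pe] asked whether the averages of such a function converge weakly almost everywhere. Counterexamples were given by Phillips [Ph] in $\ell_2$, by Munroe [M] in $C[0,1]$, and by Kadets [K] in every infinite-dimensional space.

Dilworth and Girardi [DG] showed that the averages can blow up at every point, and at a definite speed. Call a nondecreasing function $\psi\:(0,1]\to(0,\infty)$ a {\it gauge}. Their main theorem assumes a summability condition equivalent to
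$$
\int_0^1\psi(s)\,s^{-3/2}\,ds<\infty ,\tag"$(\dagger)$"
$$
and produces, for each infinite-dimensional $\X$, an $f\in\PX$ with
$$
\Big\|\int_If\dm\Big\|\geqslant\psi(\mu(I))\quad\text{for every interval }I\subset[0,1].\tag"$(\ddagger)$"
$$
They obtained analogous results in terms of
$$
q(\X)=\inf\{p:\X\text{ has cotype }p\}\in[2,\infty].
$$
These require a similar summability condition when $q(\X)<\infty$, and only $\psi(0+)=0$ when $q(\X)=\infty$. In the other direction, a theorem of Kalton [DG, Theorem~2] states that
$$
\Big\|\int_t^{t+h}f\dm\Big\|=o(h^{1/p})\quad\text{for almost every }t
$$
whenever the identity of $\X$ is $(p,1)$-summing, $2\leqslant p<\infty$. Thus $s^{1/2}$ is out of reach in Hilbert space. Dilworth and Girardi asked whether $\psi(s)=o(s^{1/2})$ can take the place of $(\dagger)$.

We have found no answer to this question in the literature. The closest later work is that of Bongiorno, Darji and Di~Piazza [BDD] on the lineability of nowhere differentiable Pettis primitives. Their estimates use all the small dyadic subintervals of $I$, where [DG] uses one. In $\ell_2$ this gives $(\ddagger)$ with $\psi(s)$ of order $(s/\log(1/s))^{1/2}$, which violates $(\dagger)$. In a general space they obtain related bounds along a sparse sequence of scales.

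Our main theorem replaces $(\dagger)$ by $\psi(s)=o(s^{1/q(\X)})$ and, for concave $\psi$, replaces $(\ddagger)$ by a two-sided estimate. Theorem~2 gives the lower estimate for arbitrary gauges and determines the families of sets that can replace the intervals. In particular, the question has an affirmative answer. Theorem~3 and Corollary~4 say exactly when the growth condition is necessary. Theorem~5 extends Kalton's theorem to general gauges and proves its converse.

Intervals will always be nondegenerate, and $1/\infty=0$. We say that a gauge $\psi$ is a {\it lower rate} for $\X$ if $(\ddagger)$ holds for some $f\in\PX$. It is an {\it exact rate} if $f$ can be chosen so that the reverse inequality also holds, up to a constant factor. We write
$$
\|f\|_\P=\sup_{\|x^*\|\leqslant1}\int|x^*f|\dm=\sup_{|u|\leqslant1}\Big\|\int uf\dm\Big\|,
\qquad
w(x_1,\dots,x_n)=\max_\pm\Big\|\sum_{i=1}^n\pm x_i\Big\| .
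$$
The integrals of $f$ over finitely many disjoint sets form a family with $w\leqslant\|f\|_\P$. We shall use three standard facts, of which the first two hold on any probability space.

\smallskip
(A) {\it If the $g_n$ are simple, $\sum\|g_n\|_\P<\infty$ and $\sum\mu(g_n\ne0)<\infty$, then $f=\sum g_n$ belongs to $\PX$ and $\int_Ef\dm=\sum\int_Eg_n\dm$ for every $E$.} Indeed, the sum is finite almost everywhere by the Borel--Cantelli lemma, and $\sum x^*g_n$ may be integrated termwise.

\smallskip
(B) {\it The simple functions are $\|\cdot\|_\P$-dense in $\PX$. Hence an indefinite Pettis integral has totally bounded range.} Indeed, $f1_{\{\|f\|\leqslant N\}}$ is Bochner integrable, and it tends to $f$ in $\|\cdot\|_\P$ by the absolute continuity of the integral [Pe, Theorem~2.5].

\smallskip
(C) {\it Suppose that finite-dimensional subspaces $E_n$ of an infinite-dimensional space $\X$ are chosen successively, each inside a suitable closed finite-codimensional subspace determined by its predecessors. Then $\sup_n\|x_n\|\leqslant4\|\sum x_n\|$ for every convergent series with $x_n\in E_n$.} This is Mazur's construction [LT, Section~1.a].

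\smallskip
Let $q=q(\X)$. Every closed finite-codimensional subspace of $\X$ has the same cotypes as $\X$. By the theorems of Dvoretzky [D] and Maurey and Pisier [MP], it therefore contains $2$-isomorphic copies of $\ell_q^d$ for all $d$. So, as in [DG], fact (C) provides for any integers $d_n$ linear maps $S_n\:\ell_q^{d_n}\to\X$ such that
$$
\sup_n\|y_n\|\leqslant\Big\|\sum_nS_ny_n\Big\|\leqslant8\sum_n\|y_n\|\tag1
$$
whenever the right side is finite.

\proclaim{Theorem~1}
Let $\X$ be an infinite-dimensional Banach space and let $q=q(\X)$. If $\psi$ is a concave gauge with $\psi(s)=o(s^{1/q})$ as $s\to0$, then there is an $f\in\PX$ such that
$$
\psi(\mu(I))\leqslant\Big\|\int_If\dm\Big\|\leqslant2049\,\psi(\mu(I))
$$
for every interval $I\subset[0,1]$.
\endproclaim

\remark{Remark}
Thus every infinite-dimensional space admits exact rates as close to $s^{1/2}$ as we please, for instance $s^{1/2}/\log\log(1/s)$ near $0$. The proof superposes polygonal paths, as in [DG, Theorem~5] and in Assouad's embedding theorem [A]. The scales are selected by the usual discretization of a concave function from interpolation theory [BK]. The summability condition disappears because the derivatives of the paths are almost orthogonal; see (4).
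\endremark

\demo{Proof}
We first select the scales. Put $a_k=\psi(2^{-k})$ and $b_k=2^ka_k$. Then $a_k$ decreases to $0$, and $b_k$ is nondecreasing because $\psi(s)/s$ is nonincreasing. Let $k_0=0$, and let $k_{i+1}$ be the least $k>k_i$ such that
$$
a_k\leqslant\tfrac12a_{k_i}\qquad\text{and}\qquad b_k\geqslant2b_{k_i}.
$$
We stop if there is no such $k$. Let $K$ be the set of the $k_i$. We claim that for $0<h\leqslant1$,
$$
\max_{k\in K}a_k\min(1,2^kh)\geqslant\tfrac14\psi(h),
\qquad
\sum_{k\in K}a_k\min(1,2^kh)\leqslant4\psi(h).\tag2
$$
Every term of the sum is at most $\psi(h)$. The terms with $2^kh<1$ at least double from one to the next, and the others at least halve. This gives the second inequality.

For the first, choose $k$ with $2^{-k-1}<h\leqslant2^{-k}$, and let $i$ be the largest index with $k_i\leqslant k$. If $b_k<2b_{k_i}$, then
$$
\psi(h)\leqslant2^{-k}b_k\leqslant4hb_{k_i}=4a_{k_i}\min(1,2^{k_i}h).
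$$
Otherwise $k_{i+1}$ exists, and $l=k_{i+1}-1\geqslant k$ satisfies $b_l\geqslant2b_{k_i}$. The minimality of $k_{i+1}$ forces $a_l>\frac12a_{k_i}$. Hence $a_{k_{i+1}}\geqslant\frac12a_l>\frac14a_{k_i}\geqslant\frac14\psi(h)$, while $2^{k_{i+1}}h>1$. This proves (2).

Next, let $e_0,\dots,e_{2^k}$ be the unit vectors of $\Bbb R^{2^k+1}$. Let $\gamma_k$ be the path on $[0,1]$ which equals $e_j$ at $j2^{-k}$ and is affine between these points. If $t-s=h>0$, then
$$
\tfrac14\min(1,2^kh)\leqslant\|\gamma_k(t)-\gamma_k(s)\|_\infty\leqslant\|\gamma_k(t)-\gamma_k(s)\|_1\leqslant2\min(1,2^kh).\tag3
$$
Only the first inequality needs comment. If $2^kh\geqslant2$, the two vectors have disjoint supports, and each has a coordinate at least $\frac12$. If $2^kh<2$, their difference $(z_j)$ is supported on four consecutive integers, with mean $c$, say. Since $\sum z_j=0$ and $\sum jz_j=2^kh$, we have $2^kh=\sum(j-c)z_j\leqslant4\|z\|_\infty$.

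For measurable $u$ with $|u|\leqslant1$, put $T_ku=\int u\gamma_k'\dm$. We claim that
$$
\Big(\sum_{k=0}^\infty2^{-k}\|T_ku\|_q^q\Big)^{1/q}\leqslant7,\tag4
$$
where the left side means $\sup_k\|T_ku\|_\infty$ if $q=\infty$. Extend $u$ by zero to $\Bbb R$, and let $u_j$ be its average over $[(j-1)2^{-k},j2^{-k})$. Then
$$
T_ku=\sum_{j=0}^{2^k}(u_j-u_{j+1})e_j .
$$
Thus $\|T_ku\|_\infty\leqslant2$, and it suffices to prove (4) for $q=2$.

Let $v_0,v_1,\dots$ be the dyadic martingale differences of $u$ on $[0,1]$, with $v_0$ the mean, and extend them by zero. Write $\Delta_kv(t)=v(t+2^{-k})-v(t)$. Then
$$
2^{-k/2}\|T_ku\|_2=\Big\|\Delta_k\sum_{m\leqslant k}v_m\Big\|_{L_2(\Bbb R)}.
$$
The function $v_m$ takes constant values $v_{m,j}$ on the dyadic intervals of length $2^{-m}$. So for $m\leqslant k$,
$$
\|\Delta_kv_m\|_{L_2}^2=2^{-k}\sum_j(v_{m,j+1}-v_{m,j})^2\leqslant4\cdot2^{m-k}\|v_m\|_{L_2}^2 .
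$$
By Young's convolution inequality and the orthogonality of the $v_m$,
$$
\Big(\sum_k2^{-k}\|T_ku\|_2^2\Big)^{1/2}\leqslant2\sum_{i=0}^\infty2^{-i/2}\Big(\sum_m\|v_m\|_{L_2}^2\Big)^{1/2}\leqslant7 .
$$
This proves (4).

By hypothesis $2^{k/q}a_k\to0$. We can therefore split $K$ into consecutive finite blocks $K_1,K_2,\dots$ so that the numbers $\e_n=\max_{k\in K_n}2^{k/q}a_k$ are summable. Regard
$$
\Gamma_n(t)=\big(a_k\gamma_k(t)\big)_{k\in K_n}
$$
as a path in $\ell_q^{d_n}$, where $d_n=\sum_{k\in K_n}(2^k+1)$. Take $S_n$ as in (1), and put $g_n=S_n\Gamma_n'$. Each $g_n$ is a dyadic step function, and (4) gives $\|g_n\|_\P\leqslant56\e_n$. Moreover, (1), (2) and (3) show that for every interval $I$,
$$
\tfrac1{16}\psi(\mu(I))\leqslant\Big\|\sum_n\int_Ig_n\dm\Big\|\leqslant64\,\psi(\mu(I)).\tag5
$$
If $K$ is finite, then $f=16\sum g_n$ is the required function.

If $K$ is infinite, then $\psi(s)/s\to\infty$ as $s\to0$. The series $\sum g_n$ need not converge pointwise, so we concentrate its terms on small sets. Choose $m_n\geqslant1$ so large that $g_n$ is constant on the dyadic intervals of length $2^{-m_n}$ and
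$$
2^n\|g_n\|_\infty\,r\leqslant2^{-n-5}\psi(r)\qquad(0<r\leqslant2^{1-m_n}).
$$
From each of these intervals take the initial segment of relative length $2^{-n}$, and let $D_n$ be the union of the segments. Put $\tilde g_n=2^n1_{D_n}g_n$. Then $\|\tilde g_n\|_\P=\|g_n\|_\P$ and $\mu(D_n)=2^{-n}$. By (A), the function $\tilde f=\sum\tilde g_n$ belongs to $\PX$.

The difference $\tilde g_n-g_n$ is bounded by $2^n\|g_n\|_\infty$, and it has integral zero over each dyadic interval of length $2^{-m_n}$. Removing from $I$ all such intervals contained in it leaves a set of measure at most $\min(\mu(I),2^{1-m_n})$. Consequently
$$
\Big\|\int_I\tilde f\dm-\sum_n\int_Ig_n\dm\Big\|\leqslant\sum_{n\geqslant1}2^{-n-5}\psi(\mu(I))=\tfrac1{32}\psi(\mu(I)).\tag6
$$
By (5) and (6), $f=32\tilde f$ has the required properties. \qed
\enddemo

If we ask only for a lower estimate, neither concavity nor the order structure of $[0,1]$ is needed. What matters is total boundedness with respect to the pseudometric $\mu(A\triangle B)$. The next result is a counterpart of the theorem of Baudier and Lancien [BL] that compact subsets of $L_p$ embed almost Lipschitzly into spaces containing the $\ell_p^n$'s uniformly. We follow their scheme of summing finite-rank approximations, but here the embedding must be given by integrating a single function.

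\proclaim{Theorem~2}
Let $\X$ be an infinite-dimensional Banach space, let $q=q(\X)$, and let $\psi$ be a gauge with $\psi(s)=o(s^{1/q})$. Let $\Cal C$ be a family of measurable sets in a nonatomic probability space $(\Omega,\Sigma,\mu)$. Then $\Cal C$ is totally bounded if and only if there is a strongly measurable Pettis integrable $f\:\Omega\to\X$ such that
$$
\Big\|\int_Af\dm-\int_Bf\dm\Big\|\geqslant\psi(\mu(A\triangle B))
$$
for all $A,B\in\Cal C$ with $\mu(A\triangle B)>0$.
\endproclaim

\remark{Remark}
Taking $\Cal C=\{[0,t]:0\leqslant t\leqslant1\}$ shows that every gauge which is $o(s^{1/q})$ is a lower rate for $\X$. This answers the question of [DG].

We may also take all convex subsets of $[0,1]^d$, including the empty set. This family is totally bounded, since the boundary of a convex set meets $O(N^{d-1})$ of the grid cubes of side $1/N$. We obtain one $f$ with $\|\int_Af\dm\|\geqslant\psi(\mu(A))$ for every convex $A$ of positive measure, however thin.
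\endremark

\demo{Proof}
If $f$ exists, then a $\delta$-separated sequence in $\Cal C$ gives a $\psi(\delta)$-separated sequence in the range of the integral. So $\Cal C$ is totally bounded by (B).

Conversely, suppose that $\Cal C$ is totally bounded. Choose $1=\delta_0>\delta_1>\cdots\to0$ and a summable sequence $(c_n)$ such that $\psi(s)\leqslant c_ns^{1/q}$ for $s\leqslant\delta_{n-1}$. Put $\eta_n=2^{-n-4}\delta_n$. There is a finite partition $\pi_n$ of $\Omega$ into sets of positive measure such that each $A\in\Cal C$ is within $\eta_n$ of a union $A'$ of members of $\pi_n$. Choose a set $D_n$ with $\mu(D_n\cap P)=2^{-n}\mu(P)$ for all $P\in\pi_n$, and put
$$
R_nu=\Bbb E\big(2^n1_{D_n}u\mid\pi_n\big).
$$
The operator $R_n$ fixes the $\pi_n$-measurable functions. It has norm one on $L_\infty$ and norm at most $2^n$ on $L_1$.

Identify the $\pi_n$-measurable functions in $L_q$ isometrically with $\ell_q^{d_n}$. Then $R_nu=\int uG_n\dm$, where $G_n$ is the simple $\ell_q^{d_n}$-valued function equal to $2^n\mu(P)^{-1}1_P$ on $D_n\cap P$ and to zero off $D_n$. In particular $\|G_n\|_\P\leqslant1$. By (1) and (A),
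$$
f=4\sum_nc_nS_nG_n
$$
is strongly measurable and Pettis integrable.

Let $A,B\in\Cal C$, and choose $n$ with $\delta_n<s\leqslant\delta_{n-1}$, where $s=\mu(A\triangle B)$. Put $u=1_A-1_B$ and $u'=1_{A'}-1_{B'}$. Then $|u'|=1$ on a set of measure at least $s-2\eta_n$, and
$$
\|R_nu-u'\|_{L_1}=\|R_n(u-u')\|_{L_1}\leqslant2^{n+1}\eta_n .
$$
Hence $|R_nu|\geqslant\frac12$ on a set of measure at least $s-2\eta_n-2^{n+2}\eta_n\geqslant s/2$. By (1),
$$
\Big\|\int uf\dm\Big\|\geqslant4c_n\|R_nu\|_{L_q}\geqslant c_ns^{1/q}\geqslant\psi(s).\qed
$$
\enddemo

We now ask whether the growth condition is necessary. The answer depends on the nonincreasing sequence
$$
\varphi_\X(n)=\sup\Big\{\min_{i\leqslant n}\|x_i\|:\ x_1,\dots,x_n\in\X,\ w(x_1,\dots,x_n)\leqslant1\Big\}.
$$
If $\X$ has cotype $p$, then $\varphi_\X(n)=O(n^{-1/p})$.

\proclaim{Theorem~3}
Let $\X$ be an infinite-dimensional Banach space. Let $\rho$ be a gauge such that $s^{-\beta}\rho(s)$ is nonincreasing for some $0<\beta<1$. Then every lower rate for $\X$ is $o(\rho)$ if and only if $\varphi_\X(n)=O(\rho(1/n))$.
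\endproclaim

\demo{Proof}
We shall use the inequalities $\rho(\lambda s)\leqslant\lambda^\beta\rho(s)$ for $\lambda\geqslant1$, and $\rho(s)\geqslant\rho(1)s^\beta$.

Suppose that $f$ satisfies $(\ddagger)$. Given $\e>0$, choose a simple $g$ with $\|f-g\|_\P\leqslant\e$. If $[0,1]$ is cut into $n$ equal intervals, then one of them satisfies $\|\int_I(f-g)\dm\|\leqslant\e\varphi_\X(n)$. Hence
$$
\psi(1/n)\leqslant\e\varphi_\X(n)+\|g\|_\infty/n .\tag7
$$
If $\varphi_\X(n)=O(\rho(1/n))$, this gives $\psi(1/n)=o(\rho(1/n))$, and so $\psi=o(\rho)$.

Now suppose that $\varphi_\X(n)/\rho(1/n)$ is unbounded. We shall prove the following claim.

\smallskip
{\it For each closed finite-codimensional $Y\subset\X$ and each $j\geqslant1$, there are $0<h\leqslant1/j$ and a simple $g\:[0,1]\to Y$ such that $\|g\|_\P\leqslant2^{-j}$, $\mu(g\ne0)\leqslant2^{-j}$, and $\|\int_Ig\dm\|\geqslant4\rho(h)$ whenever $\mu(I)\geqslant h$.}
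\smallskip

Granting this, choose such $h_j$ and $g_j$ successively, in the subspaces prescribed by (C). By (A) and (C), the function $f=\sum g_j$ satisfies $\|\int_If\dm\|\geqslant\rho(h_j)$ whenever $\mu(I)\geqslant h_j$. Then
$$
\psi(s)=\inf\Big\{\Big\|\int_If\dm\Big\|:\mu(I)\geqslant s\Big\}
$$
is a lower rate which is not $o(\rho)$.

To prove the claim, let $Q$ be a bounded projection onto $Y$. Since $\operatorname{Id}-Q$ has finite rank, there is a $C$ with $\sum\|x_i-Qx_i\|\leqslant Cw(x_1,\dots,x_{2n})$ for all $n$ and all $x_i$. If $w\leqslant1$, at least $n$ terms of this sum are at most $C/n$. Therefore
$$
\varphi_\X(2n)\leqslant\|Q\|\varphi_Y(n)+C/n ,
$$
and $\varphi_Y(n)/\rho(1/n)$ is unbounded too.

Fix an integer $m$ with $m/6>2(2m)^\beta$. Take $n$ at which the last ratio is at least as large as at all smaller integers. Both $n$ and the ratio can be made as large as we wish, and
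$$
\varphi_Y(r)\leqslant(n/r)^\beta\varphi_Y(n)\qquad(r\leqslant n).\tag8
$$
Put $a=\varphi_Y(n)/2$. There are $x_1,\dots,x_n\in Y$, all of norm $a$, with $w(x_1,\dots,x_n)\leqslant1$. We shall run a polygonal path through a fixed proportion of these vectors, keeping nonadjacent edges apart.

Call an $m$-element set $F$ of indices {\it flat} if there is a subspace $V\subset Y$ of dimension at most three with $\operatorname{dist}(x_i,V)<a/8$ for all $i\in F$. Let $v_l^*$ be norm-one extensions of the coordinate functionals of an Auerbach basis of $V$. Then
$$
\sum_l|v_l^*(x_i)|\geqslant\tfrac78a-\tfrac38a=\tfrac12a\qquad(i\in F).
$$
So some choice of signs gives $\|\sum_{i\in F}\pm x_i\|\geqslant ma/6$.

Take a maximal family of disjoint flat sets, say $r$ of them. If $rm\geqslant n/2$, the corresponding signed sums show that
$$
\varphi_Y(r)\geqslant ma/6>(2m)^\beta\varphi_Y(n)\geqslant(n/r)^\beta\varphi_Y(n),
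$$
contrary to (8). Hence more than $n/2$ indices remain, and no flat set can be formed from them.

Let $k=\lfloor n/(2m)\rfloor$ and $y_{-1}=0$. Among the remaining vectors choose $y_0,\dots,y_k$ successively so that
$$
\operatorname{dist}\big(y_{i+1},\operatorname{span}\{y_{l-1},y_l,y_i\}\big)\geqslant a/8\qquad(0\leqslant l\leqslant i<k).\tag9
$$
This is possible because each step excludes fewer than $km\leqslant n/2$ indices. By (9), the $y_i$ are distinct.

Let $1\leqslant l<i<k$, let $z$ lie on the segment $[y_{l-1},y_l]$, and let $y=y_i+\theta(y_{i+1}-y_i)$ with $0\leqslant\theta\leqslant1$. Applying (9) to $y_{i+1}$ and to $y_i$ gives
$$
\|y-z\|\geqslant\theta a/8\qquad\text{and}\qquad\|y-z\|\geqslant a/8-2\theta a .
$$
Adding sixteen times the first inequality to the second, we get $\|y-z\|\geqslant a/136$.

For $1\leqslant i\leqslant k$, let $g$ equal $\frac k2(y_i-y_{i-1})$ on the initial segment of $[(i-1)/k,i/k]$ of relative length $2^{-j}$. Let $g$ vanish elsewhere. Then $\mu(g\ne0)=2^{-j}$ and $\|g\|_\P\leqslant2^{-j}$. As $t$ crosses $[(i-1)/k,i/k]$, the point $y_0+2^{j+1}\int_0^tg\dm$ runs along the edge $[y_{i-1},y_i]$.

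Put $h=3/k$. If $\mu(I)\geqslant h$, the endpoints of $I$ correspond to nonadjacent edges, so
$$
\Big\|\int_Ig\dm\Big\|\geqslant2^{-j-1}\varphi_Y(n)/272 .
$$
For large $n$ we have $1/n\leqslant h\leqslant12m/n\leqslant1/j$, and hence $\rho(h)\leqslant12m\rho(1/n)$. Taking $\varphi_Y(n)/\rho(1/n)$ sufficiently large proves the claim. \qed
\enddemo

Together, Theorems 1--3 describe all lower rates and all exact rates in a large class of spaces.

\proclaim{Corollary~4}
Let $\X$ be an infinite-dimensional Banach space and let $q=q(\X)$. The following are equivalent.
\roster
\item $\varphi_\X(n)=O(n^{-1/q})$.
\item The lower rates for $\X$ are precisely the gauges which are $o(s^{1/q})$.
\endroster
These conditions hold if $\X$ has cotype $q$ or if $q=\infty$. When they hold, a gauge is an exact rate for $\X$ if and only if it is $o(s^{1/q})$ and is within constant factors of a concave gauge.
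\endproclaim

\demo{Proof}
The equivalence follows from Theorem~2 and from Theorem~3 with $\rho(s)=s^{1/q}$. In view of Theorem~1, it remains to show that an exact rate $\psi$, with constant $C\geqslant1$, is comparable to a concave gauge. For $s\leqslant t$, cut $[0,t]$ into at most $2t/s$ intervals of length at most $s$. This gives $\psi(t)\leqslant2C\psi(s)t/s$. So the concave gauge $\inf_s\psi(s)(1+t/s)$ lies between $\psi(t)/(2C)$ and $2\psi(t)$. \qed
\enddemo

For example, the corollary applies to $L_p$ and $\ell_p$, $1\leqslant p<\infty$, with $q=\max(p,2)$. The case of $\ell_2$ shows that $\psi(s)=o(s^{1/2})$ is necessary and sufficient for the conclusion of [DG, Theorem~1] to hold in every infinite-dimensional space.

So far we have required the integral to be large on all intervals. If it need only be large on some arbitrarily short intervals at each point, there is a complete answer in every space. The proof of Kalton's theorem in [DG] uses a factorization theorem of Pisier; a covering argument will suffice here.

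\proclaim{Theorem~5}
Let $\X$ be a Banach space, and let $\psi$ be an increasing homeomorphism of $[0,\infty)$ with $\psi(s)/s\to\infty$ as $s\to0$. If $\sum\psi^{-1}(\|x_n\|)<\infty$ for every unconditionally convergent series $\sum x_n$ in $\X$, then every $f\in\PX$ satisfies
$$
\Big\|\int_t^{t+h}f\dm\Big\|=o(\psi(h))\quad\text{as }h\to0^+,\text{ for almost every }t .
$$
Otherwise there is an $f\in\PX$ with
$$
\limsup_{h\to0^+}\frac1{\psi(h)}\Big\|\int_t^{t+h}f\dm\Big\|=\infty\quad\text{for every }t\in[0,1).
$$
\endproclaim

\demo{Proof}
Suppose that, for some $f\in\PX$ and $c>0$, the upper limit above exceeds $2c$ on a set $E$ of outer measure $\theta>0$. For each $j$ choose a simple $g$ with $\|f-g\|_\P\leqslant c2^{-j}$. Since $g$ is bounded and $h=o(\psi(h))$, the closed intervals $I$ satisfying
$$
\Big\|\int_I(f-g)\dm\Big\|\geqslant c\,\psi(\mu(I))
$$
cover $E$ in the sense of Vitali. Select finitely many disjoint ones, of total length at least $\theta/2$. The corresponding vectors $x_I=c^{-1}\int_I(f-g)\dm$ have $w\leqslant2^{-j}$ and $\sum_I\psi^{-1}(\|x_I\|)\geqslant\theta/2$. Listing these finite families one after another gives an unconditionally convergent series $\sum x_n$ with $\sum\psi^{-1}(\|x_n\|)=\infty$. This proves the first assertion.

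Now let $\sum x_n$ be such a series, with nonzero terms. We construct simple functions $g_j$ inductively. Let $\sigma_j$ be the minimum of $1$ and the norms of the vectors used before stage $j$. Choose a tail $z_1,z_2,\dots$ of the series so remote that, for all $i$ and $r$,
$$
\lambda_i:=\psi^{-1}(\|z_i\|)\leqslant1/j\qquad\text{and}\qquad j\,w(z_1,\dots,z_r)\leqslant2^{-j}\sigma_j .
$$
Put $t_0=0$ and $t_i=\frac12(\lambda_1+\dots+\lambda_i)$, and let $r$ be the last index with $t_r<1$. Then $t_r>1-1/j$. Choose $\eta>0$ so small that $t_r+\eta\leqslant1$, $r\eta\leqslant2^{-j}$, and
$$
\eta\leqslant\lambda_i/2,\qquad\eta\,\|g_1+\dots+g_{j-1}\|_\infty\leqslant\|z_i\|\qquad(1\leqslant i\leqslant r).
$$
The intervals $A_i=[t_i,t_i+\eta)$ are disjoint. Set $g_j=(j/\eta)\sum_{i=1}^rz_i1_{A_i}$, so that $\|g_j\|_\P\leqslant2^{-j}\sigma_j$. By (A), $f=\sum g_j$ belongs to $\PX$.

Consider an interval $A_i$ of stage $j$. The earlier stages together contribute at most $\|z_i\|$ to the norm of $\int_{A_i}f\dm$, and so do the later ones. Thus
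$$
\Big\|\int_{A_i}f\dm\Big\|\geqslant(j-2)\psi(\lambda_i).
$$
If $j>2$ and $t<1-1/j$, choose $i\leqslant r$ with $t_{i-1}\leqslant t<t_i$. Both $t_i-t$ and $t_i+\eta-t$ lie in $(0,\lambda_i]$. For one of these two values of $h$ we have $\|\int_t^{t+h}f\dm\|\geqslant\frac12(j-2)\psi(h)$. Since $h\leqslant1/j$, the second assertion follows. \qed
\enddemo

By the closed graph theorem, the identity of $\X$ is $(p,1)$-summing exactly when $\sum\|x_n\|^p<\infty$ for every unconditionally convergent series. For $p>2$, Talagrand [T] proved that this is equivalent to cotype $p$. So the hypothesis of Kalton's theorem is necessary as well as sufficient.

\proclaim{Corollary~6}
Let $2\leqslant p<\infty$. The estimate $\|\int_t^{t+h}f\dm\|=o(h^{1/p})$ holds almost everywhere for each $f\in\PX$ if and only if the identity of $\X$ is $(p,1)$-summing. For $p>2$, it holds if and only if $\X$ has cotype $p$.
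\endproclaim

Two comments remain. First, the argument for (6) applies to any dyadic step functions with $\sum\|g_n\|_\P<\infty$. Every $\mu$-continuous countably additive measure $\nu$ with relatively compact range has the form $\nu(E)=\sum\int_Eg_n\dm$ for such a sequence. This is because these measures form the completion of $\PX$ [DU, Theorem~VIII.1.5], in which the dyadic step functions are dense. Hence, for any such $\nu$ and any gauge with $\psi(s)/s\to\infty$, there is an $f\in\PX$ with
$$
\Big\|\nu(I)-\int_If\dm\Big\|\leqslant\psi(\mu(I))\quad\text{for every interval }I .
$$

Second, we have not described all lower rates in the spaces to which Corollary~4 does not apply. In an infinite-dimensional space we have $\varphi_\X(n)\geqslant n^{-1/2}/2$ by Dvoretzky's theorem, so (7) shows that $\psi(1/n)=o(\varphi_\X(n))$ is always necessary. The following example shows that it is not always sufficient.

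Let $q_1=3$ and $N_0=1$. Given $q_j>2$, choose a multiple $N_j\geqslant j^2$ of $N_{j-1}$ so large that the numbers $\alpha_j=j^{-1/4}N_j^{-1/q_j}$ decrease and
$$
\alpha_j\geqslant j\Big(N_j^{-1}\sum_{1\leqslant i<j}N_i+N_j^{-1/2}\Big).
$$
Then choose $q_{j+1}\in(2,q_j)$ with $N_j^{-1/q_{j+1}}\leqslant2N_j^{-1/2}$. Let $\X$ be the $\ell_1$-sum of the spaces $\ell_{q_j}^{N_j}$. Put $\psi=\alpha_j$ on $[1/N_j,1/N_{j-1})$ and $\psi(1)=\alpha_1$. Since $\varphi_\X(n)\geqslant N_j^{-1/q_j}$ for $n\leqslant N_j$, we have $\psi(1/n)=o(\varphi_\X(n))$.

By the inequalities of Khintchine and Minkowski,
$$
\Bbb E\Big\|\sum\pm y_i\Big\|\geqslant2^{-1/2}\Big(\sum\|y_i\|^p\Big)^{1/p}\tag10
$$
in any $\ell_1$-sum of spaces $\ell_r^N$ with exponents $2\leqslant r\leqslant p$.

Suppose that $f$ satisfies $(\ddagger)$. Let $M=\|f\|_\P$, and let $\nu_j(I)$ be the $j$-th component of $\int_If\dm$. Cut $[0,1]$ into $N_j$ equal intervals and average over them. Summing coordinatewise, we see that the components before the $j$-th have total norm at most $MN_j^{-1}\sum_{1\leqslant i<j}N_i$ on average. By (10) with $p=q_{j+1}$, those after the $j$-th have total norm at most $3MN_j^{-1/2}$ on average. The sum of these two bounds is at most $3M\alpha_j/j$. So, for large $j$, at least three quarters of the intervals satisfy $\|\nu_j(I)\|\geqslant\alpha_j/2$.

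The partitions are nested and $\sum j^{-3/2}<\infty$. Starting from a large $j_0$, we can therefore select $\lceil j^{-3/2}N_j\rceil$ of these intervals for each $j$, with all the selected intervals disjoint. Attach independent random signs to the integrals over those selected for $j_0\leqslant j\leqslant J$, and apply (10) in each component. This gives
$$
M\geqslant2^{-3/2}\sum_{j=j_0}^J(j^{-3/2}N_j)^{1/q_j}\alpha_j\geqslant2^{-3/2}\sum_{j=j_0}^J\frac1j
$$
for every $J$, which is impossible. Thus $\psi$ is not a lower rate for $\X$.

\Refs
\widestnumber\key{BDD}

\ref\key A \by P. Assouad \paper Plongements lipschitziens dans $\Bbb R^n$ \jour Bull. Soc. Math. France \vol 111 \yr 1983 \pages 429--448 \endref

\ref\key BL \by F. Baudier and G. Lancien \paper Tight embeddability of proper and stable metric spaces \paperinfo arXiv:1503.06089 \yr 2015 \endref

\ref\key BDD \by B. Bongiorno, U. B. Darji and L. Di Piazza \paper Lineability of non-differentiable Pettis primitives \paperinfo arXiv:1403.1908 \yr 2014 \endref

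\ref\key BK \by Yu. A. Brudnyi and N. Ya. Krugljak \book Interpolation Functors and Interpolation Spaces I \publ North-Holland \yr 1991 \endref

\ref\key DU \by J. Diestel and J. J. Uhl, Jr. \book Vector Measures \bookinfo Math. Surveys 15 \publ Amer. Math. Soc. \yr 1977 \endref

\ref\key DG \by S. J. Dilworth and M. Girardi \paper Nowhere weak differentiability of the Pettis integral \jour Quaestiones Math. \vol 18 \yr 1995 \pages 365--380 \endref

\ref\key D \by A. Dvoretzky \paper Some results on convex bodies and Banach spaces \inbook Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960) \yr 1961 \pages 123--160 \endref

\ref\key K \by V. M. Kadets \paper Non-differentiable indefinite Pettis integrals \jour Quaestiones Math. \vol 17 \yr 1994 \pages 137--139 \endref

\ref\key LT \by J. Lindenstrauss and L. Tzafriri \book Classical Banach Spaces I \publ Springer \yr 1977 \endref

\ref\key MP \by B. Maurey and G. Pisier \paper S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach \jour Studia Math. \vol 58 \yr 1976 \pages 45--90 \endref

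\ref\key M \by M. E. Munroe \paper A note on weak differentiability of Pettis integrals \jour Bull. Amer. Math. Soc. \vol 52 \yr 1946 \pages 167--174 \endref

\ref\key Pe \by B. J. Pettis \paper On integration in vector spaces \jour Trans. Amer. Math. Soc. \vol 44 \yr 1938 \pages 277--304 \endref

\ref\key Ph \by R. S. Phillips \paper Integration in a convex linear topological space \jour Trans. Amer. Math. Soc. \vol 47 \yr 1940 \pages 114--145 \endref

\ref\key T \by M. Talagrand \paper Cotype and $(q,1)$-summing norm in a Banach space \jour Invent. Math. \vol 110 \yr 1992 \pages 545--556 \endref

\endRefs
\enddocument
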